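# The log-Sobolev constant of the heat kernel on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a step-two Carnot group, the optimal log-Sobolev constant of the heat kernel exceeds its Euclidean value 4 by an amount comparable to one explicit algebraic invariant. The comparison depends only on the dimension of the second layer. The constant is $4+\Theta(1/n)$ on $\mathbb H^n$, is less than 69 on every Heisenberg group, and is unbounded on free step-two groups. We also find the sharp defective log-Sobolev inequality on Carnot groups of every step.

## 1. Introduction

Let $G$ be a Carnot group with identity $o$, horizontal gradient $\nabla=(X_1,\dots,X_d)$ and sub-Laplacian $\Delta=\sum X_i^2$. Let $p_t$ be the kernel of $P_t=e^{t\Delta/2}$, and put $p=p_1$ and $\mu=p\,dg$. Let $\omega(G)$ and $K(G)$ be the best constants in
$$\operatorname{Ent}_\mu(f^2)\le\frac{\omega}{2}\int|\nabla f|^2d\mu,\qquad |\nabla P_tf|\le K\,P_t|\nabla f|\qquad(f\in C_c^\infty).$$
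This is the normalization of Antonelli, Calzi and Gordina [ACG], who pose the problem of determining $\omega(\mathbb H^n)$. One has $\omega(\mathbb R^d)=4$ and $\omega\le4K^2$ [ACG, §2.3].

### Previous results

- Following Driver–Melcher [DM], finiteness of $K$, and hence of $\omega$, was proved on $\mathbb H^1$ [Li, BBBC], on H-type groups [E, HL], and on some further step-two groups [MZ]. Baudoin and Yang [BY] recently proved it on every Carnot group, with a bound depending on the homogeneous dimension.
- Tensorization gives dimension-free, non-numerical bounds when the second layer is one-dimensional [GL, Z].
- On H-type groups $\omega>4$. Moreover, the defective inequality
$$\operatorname{Ent}_\mu(f^2)\le\frac\vartheta2\int|\nabla f|^2d\mu+\eta\int f^2d\mu\tag{1}$$
holds for some $\eta$ exactly when $\vartheta>4$ [ACG]. That paper notes that no explicit upper bound for $\omega(\mathbb H^n)$ was available. Its method is already incomplete on non-isotropic Heisenberg groups.

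### New results

Write a step-two group as $\mathbb R^d\times\mathbb R^m$ with
$$(x,z)(x',z')=(x+x',\,z+z'+\tfrac12[x,x']),\qquad [x,x']_l=\langle J_lx,x'\rangle,$$
where $J_1,\dots,J_m$ are linearly independent skew matrices. After a linear change of $z$ we may assume $\operatorname{tr}(J_k^TJ_l)=\delta_{kl}$. Define
$$\Lambda=\Big\|\sum_{l}J_l^TJ_l\Big\|_{\rm op}\le \frac m2 .$$
This number does not depend on the orthonormal basis chosen.

**Theorem 1.** There is an absolute constant $C$ such that every step-two Carnot group satisfies:

(a) $\omega\ge4+\max\{2\Lambda,\ 4\Lambda/(1+\Lambda)\}$;

(b) $\omega\le\min\{4+Cm^2\Lambda,\ 4(2m)^{C\Lambda}\}$;

(c) $K\le\exp(Cm^5)$, and $K\le e^{112\Lambda}$ if $\Lambda\le(112m)^{-2}$.

Thus $2\Lambda\le\omega-4\le Cm^2\Lambda$, whatever the rank $d$.

**Theorem 2.** If $m=1$, then $\omega<69$. For $n\ge3$ we have $K(\mathbb H^n)\le\sec^{2n}(\pi/n)$, and
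$$4+\frac4{2n+1}\le\omega(\mathbb H^n)\le4\sec^{4n}\frac\pi n=4+\frac{8\pi^2}n+O(n^{-2}).$$
The lower bound holds for all $n\ge1$.

**Corollary 3.**

(i) Every H-type group with layers of dimensions $2n$ and $m$ satisfies $4+m/n\le\omega\le4+Cm/n$, with $C$ absolute.

(ii) The free step-two group on $d$ generators has $\omega\ge d+3$. So no uniform log-Sobolev inequality holds in step two.

(iii) The horizontal log-Sobolev inequality holds, with $\omega\le Cm^3$, on infinite-dimensional Heisenberg-like groups (as in [BGM]) whose second layer has finite dimension $m$.

**Theorem 4.** Let $G$ be a non-abelian Carnot group of any step.

(a) For every $\delta>1$ there is $C$ such that all positive solutions of $\partial_tu=\frac12\Delta u$ on $(0,\infty)\times G$ satisfy
$$|\nabla\log u|^2\le\delta\,\frac{\Delta u}u+\frac Ct .$$

(b) Inequality (1) holds for some $\eta$ if and only if $\vartheta>4$.

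Part (a) is proved in [BY] for some $\delta$ depending on the homogeneous dimension. Part (b) needs every $\delta>1$. The exact value of $\omega(\mathbb H^n)$ and the existence of optimizers are not determined here.

The main idea for Theorem 1 is to add Gaussian noise in the second layer. This changes $\mu$ by a bounded factor, and the perturbed measure satisfies a purely horizontal log-Sobolev inequality by $\Gamma$-calculus. Until Section 7, $C$ and $c_0$ denote absolute positive constants.

## 2. Preliminaries in step two

Put $J_\lambda=\sum\lambda_lJ_l$, $Z_l=\partial_{z_l}$ and $J_Z=\sum J_lZ_l$. Then $|J_\lambda|_{\rm HS}=|\lambda|$ and $\|J_\lambda\|^2\le\Lambda|\lambda|^2$. Direct computation gives
$$\nabla f=\nabla_xf+\tfrac12J_{Zf}x,\qquad[X_i,X_j]=\sum_l\langle J_le_i,e_j\rangle Z_l,\qquad\nabla\Delta f=\Delta\nabla f-2J_Z\nabla f.\tag2$$

The measure $\mu$ is the law of $(x,z)=(B_1,\frac12\int_0^1[B,dB])$ for a standard Brownian motion $B$. Expanding $dB$ in a Fourier series gives Lévy's representation
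$$z=\sum_{k\ge1}\frac{[y_k,\eta_k]}{2\pi k},\qquad y_k=\xi_k-\sqrt2\,x,\tag3$$
where $x,\xi_k,\eta_k$ are independent standard Gaussian vectors in $\mathbb R^d$. Hence
$$\mathbb E[z\mid x]=0,\qquad\mathbb E[\langle\lambda,z\rangle^2\mid x]=\tfrac1{24}|\lambda|^2+\tfrac1{12}|J_\lambda x|^2.\tag4$$

When $m=1$ we sometimes rescale $z$ so that $\|J\|=1$ instead. Then $\mathbb R^d$ splits into $\ker J$ and planes on which $J$ has singular values $1=s_1\ge s_2\ge\cdots$. With $x_j$ the components of $x$ in these planes, Lévy's area formula reads
$$\mathbb E[e^{i\lambda z}\mid x]=\prod_j\frac{s_j\lambda/2}{\sinh(s_j\lambda/2)}\,e^{-|x_j|^2\rho(s_j\lambda)/2},\qquad\rho(\lambda)=\tfrac\lambda2\coth\tfrac\lambda2-1.\tag5$$
Each exponential factor is a characteristic function, since $\rho(\lambda)=\sum_k2\lambda^2/(\lambda^2+4\pi^2k^2)$. The function $(\lambda/2)/\sinh(\lambda/2)$ is the characteristic function of $\ell_0(y)=\frac\pi2\operatorname{sech}^2(\pi y)$.

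## 3. The lower bound

Put $k=\omega/4$. Linearizing the log-Sobolev inequality gives $\operatorname{Var}_\mu f\le k\int|\nabla f|^2d\mu$, and cutoffs extend this to polynomials. We use a cubic test function, in the spirit of [DM, E].

Choose a unit vector $v$ with $\sum J_l^TJ_lv=\Lambda v$. Put $q=[v,x]$ and $h=\langle z,q\rangle$. Then $\mathbb E|q|^2=\Lambda$ and
$$\nabla h=J_zv+\tfrac12J_qx,\qquad\langle v,\nabla h\rangle=-\tfrac12|q|^2.$$
By (4), $\mathbb E[h\mid x]=0$ and
$$A:=\mathbb E|\nabla h|^2=\tfrac18\Lambda+\tfrac14\mathbb E|J_qx|^2=3\,\mathbb Eh^2.$$

Wick's formula gives $\mathbb E|J_qx|^2=\Lambda+\Lambda^2+T$, where $T=\sum_{l,l'}\langle J_lJ_{l'}v,J_{l'}J_lv\rangle$. By Cauchy–Schwarz, $T\le\Lambda^2$. Also $T=\sum_{i,j}\langle t_{ij},t_{ji}\rangle$ with $t_{ij}=\sum_l(J_lv)_i\,J_le_j$, so $T\le\sum|t_{ij}|^2=\Lambda$.

The Poincaré inequality for $\langle v,x\rangle+\beta h$ says that
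$$1+\beta^2A/3\le k(1-\beta\Lambda+\beta^2A)\qquad\text{for all }\beta\in\mathbb R.$$
So $k\ge1$, and the discriminant condition is
$$\Big(1-\frac1k\Big)\Big(1-\frac1{3k}\Big)\ge\frac{\Lambda^2}{4A}\ge\frac{\Lambda}{\frac32+\Lambda+\min(1,\Lambda)}.$$
The left side increases with $k$. At $k=1+\Lambda/2$ it is at most $\Lambda/(\frac52+\Lambda)$. At $k=1+\Lambda/(1+\Lambda)$ it is at most $\Lambda/(\frac32+2\Lambda)$. This proves Theorem 1(a). Since $\Lambda(\mathbb H^n)=1/(2n)$, it also proves the lower bound in Theorem 2.

## 4. Adding vertical noise

Choose unit vectors $v_l,v_l'$ ($1\le l\le m$) so that the brackets $Y_l=[v_l,v_l']$ maximize $|\det(Y_1,\dots,Y_m)|$. By Cramer's rule, every bracket of unit vectors has coordinates in $[-1,1]$ in the basis $(Y_l)$. Regarding the $Y_l$ as vertical vector fields, we get
$$J_Z=\sum_lM_lY_l\ \text{ with }\|M_l\|\le1,\qquad|Yf|^2:=\sum_l(Y_lf)^2\le m\Lambda|Zf|^2.\tag6$$
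Let $\gamma_\tau$ be the centred Gaussian law on $\mathbb R^m$ with covariance $\tau\sum Y_l\otimes Y_l$. Convolution with $\gamma_\tau$ acts on the variable $z$.

**Lemma 5.** With $L=4\pi(m+2)$,
$$e^{-mL^2\tau/2}\mu\le\mu*\gamma_\tau\le e^{mL^2\tau/2}\mu.$$
If $m=1$, then $e^{-\pi^2\tau}\mu\le\mu*\gamma_\tau\le e^{2\pi^2\tau}\mu$.

An analogous comparison for distances appears in [LNNR].

*Proof.* Suppose a density $\ell$ on $\mathbb R$ satisfies $-a\ell\le\ell''\le b\ell$. Differentiating in $\tau$ shows that its convolution with $N(0,\tau)$ lies between $e^{-a\tau/2}\ell$ and $e^{b\tau/2}\ell$. The same comparison then holds for any law having $\ell$ as a convolution factor. For $m=1$, apply this to (5), using $-2\pi^2\le\ell_0''/\ell_0\le4\pi^2$.

In general it suffices to treat one direction $Y=[v,v']$ at a time. Let $N=2m+4$. In (3), condition on $x$ and on all other Gaussian coordinates except
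$$\alpha_k=\langle y_k,v\rangle,\qquad\beta_k=\langle\eta_k,v'\rangle\qquad(k\le N).$$
Then $\alpha,\beta\in\mathbb R^N$ are independent Gaussians with identity covariance, and
$$z=z_0+A\alpha+A'\beta+\langle D\alpha,\beta\rangle Y,\qquad D=\operatorname{diag}(1/2\pi k),$$
for fixed linear maps $A,A':\mathbb R^N\to\mathbb R^m$.

Choose a four-dimensional subspace $E\subset\ker A\cap\ker(A'D)$. Condition further on the components of $\alpha$ orthogonal to $E$ and of $\beta$ orthogonal to $DE$. The singular values $\sigma_j$ of $D:E\to DE$ are at least $1/L$. Diagonalizing and absorbing the linear terms gives
$$z=z_1+Y\sum_{j=1}^4\sigma_ja_jb_j,$$
where the $a_j,b_j$ are independent Gaussians of variance one, not necessarily centred.

Each $\sigma_ja_jb_j$ is $\sigma_j/2$ times a difference of independent noncentral $\chi_1^2$ variables. A noncentral $\chi_1^2$ variable is a central one plus an independent compound Poisson variable. So $\sigma_ja_jb_j$ is infinitely divisible, with Lévy density at least $e^{-L|y|}/(2|y|)$.

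The sum therefore has as a convolution factor the symmetric law with Lévy density $2e^{-L|y|}/|y|$. This law has density $\ell(y)=\frac L4(1+L|y|)e^{-L|y|}$, which satisfies $|\ell''|\le L^2\ell$. Apply the first paragraph and average over the conditioning. ∎

The next lemma adapts the calculus of Baudoin–Garofalo [BG] and Baudoin–Bonnefont [BB]. The log-Sobolev inequality in [BB] contains a vertical gradient. The added noise removes it.

**Lemma 6.** Let $a,b,c\ge0$ be piecewise $C^1$ on $[0,1]$. Assume that $a$ has only upward jumps, that $c$ is continuous with $c(1)=0$, and that almost everywhere
$$a'\ge1+\min\Big(\frac{\Lambda a^2}c,\frac{ma}b\Big),\qquad\frac a4+c'\ge m\Lambda b.\tag7$$
Put $\tau=\int_0^1b$. Then $\omega\le4a(1)e^{mL^2\tau}$. If $m=1$, then $\omega\le4a(1)e^{3\pi^2\tau}$.

*Proof.* Let $g_t$ be the diffusion started at $o$ with generator $\mathcal L_t=\frac12\Delta+\frac12b(t)\sum Y_l^2$. Then $g_1$ has law $\tilde\mu=\mu*\gamma_\tau$.

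Take $f=f_0^2+\varepsilon$ with $f_0\in C_c^\infty$, and let $F_t$ solve $(\partial_t+\mathcal L_t)F=0$ with $F_1=f$. Then $F_t\ge\varepsilon$, and $F_t-\varepsilon$ stays bounded in the Schwartz space. This justifies the differentiations below.

Put $\phi=\log F$, $u=\nabla\phi$, $\theta=Z\phi$ and $\langle h\rangle_t=\mathbb E[(F_th_t)(g_t)]$. Then $\frac d{dt}\langle h\rangle_t=\langle\mathcal Dh\rangle_t$, where
$$\mathcal D=\partial_t+\mathcal L_t+u\cdot\nabla+b\sum_l(Y_l\phi)Y_l.$$
The equation for $\phi$ and the commutation rules (2) give
$$\mathcal D\phi=\tfrac12(|u|^2+b|Y\phi|^2),\qquad\mathcal D\theta=0,\qquad\mathcal Du=J_Zu+J_\theta u.$$
We have $\langle u,J_\theta u\rangle=0$ and $|\nabla\theta|=|Zu|$. The skew part of $\nabla u$ has squared norm $|\theta|^2/4$. Therefore
$$\mathcal D|u|^2\ge\tfrac14|\theta|^2+b|Yu|^2+2\langle u,J_Zu\rangle,\qquad\mathcal D|\theta|^2\ge|Zu|^2.$$
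By the definition of $\Lambda$ and by (6),
$$|\langle u,J_Zu\rangle|\le|u|\min(\sqrt\Lambda\,|Zu|,\ \sqrt m\,|Yu|).$$
Completing either square yields
$$\mathcal D(a|u|^2+c|\theta|^2)\ge\Big(a'-\min\Big(\frac{\Lambda a^2}c,\frac{ma}b\Big)\Big)|u|^2+\Big(\frac a4+c'\Big)|\theta|^2.\tag8$$
By (6) and (7), the right side is at least $2\mathcal D\phi$. Integrating over $[0,1]$ gives
$$2\operatorname{Ent}_{\tilde\mu}f\le a(1)\int\frac{|\nabla f|^2}f\,d\tilde\mu\le4a(1)\int|\nabla f_0|^2d\tilde\mu.$$
Let $\varepsilon\to0$. By the Holley–Stroock lemma [HS], a bounded change of density multiplies the constant by at most the ratio of its supremum to its infimum. Lemma 5 completes the proof. ∎

We make three choices of $a,b,c$. Note that $mL^2\le144\pi^2m^3$.

**First choice.** Let $s=1/(2m^2)$ and $c=4\Lambda\min(1,(1-t)/s)$. On $[0,1-s)$ take $b=0$ and $a=2t$. On $[1-s,1]$ take $b=ms$ and $a=(2+18\Lambda/s)e^{2(t-1+s)/s}$. Then (7) holds and $\tau=1/(4m^3)$, so
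$$\omega\le C(1+m^2\Lambda).\tag9$$

**Second choice.** Take $b=\Lambda/m^3$ throughout. Put $\kappa(t)=\min(8\Lambda/(1-t),\,m/b)$ and
$$a=(t+8m\Lambda b)\exp\int_0^t\kappa,\qquad c=(1-t)a/8.$$
Then $a'\ge1+\kappa a$ and $a/4+c'\ge a/8$, so (7) holds. Also $\int_0^1\kappa\le8\Lambda(1+\log_+(m^4/8\Lambda^2))$ and $8m\Lambda b\le4\Lambda$. Since $m/\Lambda\ge2$, we get
$$\omega\le4(m/\Lambda)^{C\Lambda}.\tag{10}$$

**Third choice, for $m=1$.** On $[0,\frac78)$ take $b=0$ and $a=\frac58\tan\frac{8t}5$. On $[\frac78,1]$ take $b=\frac18$ and $a=4e^{8t-7}-\frac18$. The jump is upward because $\tan\frac75<5.8$. Put
$$c(t)=\Lambda\int_{\max(t,7/8)}^1(a/2-b).$$
On the first interval $c/\Lambda=\frac{e-1}4-\frac3{128}>\frac{25}{64}$ and $a'=1+\frac{64}{25}a^2$. On the second, $a'=1+a/b$. Since $\Lambda\le\frac12$, (7) holds, and
$$\omega\le4\big(4e-\tfrac18\big)e^{3\pi^2/64}<69.$$

## 5. Gradient bounds

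By translation and dilation it suffices to estimate $\nabla P_1f(o)$. We use the complex quasi-commutation of [BBBC]. By (2), the Schwartz function $W=\nabla P_tf$ solves $\partial_tW=\frac12\Delta W-J_ZW$. On the Fourier mode $e^{i\lambda\cdot z}$, the operator $J_Z$ is the constant matrix $iJ_\lambda$. So if $\nabla f=\int e^{i\lambda\cdot z}w_\lambda(x)\,d\lambda$, then
$$\nabla P_1f(o)=\int e^{-iJ_\lambda}\,\mathbb E\big[e^{i\lambda\cdot z}w_\lambda(x)\big]\,d\lambda.\tag{11}$$

### 5.1. The groups $\mathbb H^n$, $n\ge3$

Use (5) with all $s_j=1$. Then $e^{-i\lambda J}=e^\lambda\Pi_++e^{-\lambda}\Pi_-$ for complementary orthogonal projections $\Pi_\pm$ of $\mathbb C^{2n}$.

The density of $z$ given $x$ has $\ell_0^{*n}$ as a convolution factor. Multiplying its Fourier transform by $e^{\pm\lambda}$ replaces each of these $n$ factors by $\ell_0(\cdot\pm i/n)$. The contour shift is valid because $1/n<1/2$. Moreover
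$$|\cosh(\pi y\pm i\pi/n)|^2=\cosh^2\pi y-\sin^2(\pi/n)\ge\cos^2(\pi/n)\cosh^2\pi y,$$
so $|\ell_0(y\pm i/n)|\le\sec^2(\pi/n)\,\ell_0(y)$.

Hence (11) integrates $\nabla f$ against a matrix kernel of norm at most $\sec^{2n}(\pi/n)\,p$. This completes the proof of Theorem 2.

### 5.2. Small $\Lambda$

For a symmetric matrix $\Sigma$, write $\Sigma(\lambda)=\langle\Sigma\lambda,\lambda\rangle$.

**Lemma 7.** For $\Sigma>0$ there are a random vector $\zeta\sim N(0,\Sigma)$ and a random matrix $U$ with
$$\mathbb E[Ue^{i\lambda\cdot\zeta}]=e^{-iJ_\lambda}e^{-\Sigma(\lambda)/2},\qquad\|U\|^2\le\exp\Big\|\sum_{k,l}(\Sigma^{-1})_{kl}J_k^TJ_l\Big\|.$$

*Proof.* Let $\beta$ be a Brownian motion in $\mathbb R^m$. Solve the Itô equation $dU_t=-J_{\Sigma^{-1/2}d\beta_t}U_t$ with $U_0=I$, and put $\zeta_t=\Sigma^{1/2}\beta_t$. By skew-symmetry, $|U_tv|^2$ has no martingale part, and Gronwall's lemma gives the norm bound. By Itô's formula, $N_t=\mathbb E[U_te^{i\lambda\cdot\zeta_t}]$ solves $N'=(-iJ_\lambda-\frac12\Sigma(\lambda))N$. Take $t=1$. ∎

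Assume now that $\Lambda\le(112m)^{-2}$. By (3), given $(x,\xi)$ the vector $z$ is centred Gaussian with covariance
$$\Sigma(\lambda)=|A(y)\lambda|^2,\qquad A(y)\lambda=(J_\lambda y_k/2\pi k)_{k\ge1}\in\ell^2.$$
Let $\sigma$ be the least eigenvalue of $\Sigma$. We claim that
$$\mathbb E[e^{\Lambda/2\sigma}\mid x,z]\le e^{112\Lambda}.\tag{12}$$
Granting this, apply Lemma 7 conditionally on $(x,\xi)$. By (11) and Fubini, $\nabla P_1f(o)=\mathbb E[U\nabla f(x,\zeta)]$ with $\|U\|\le e^{\Lambda/2\sigma}$. The triple $(x,\xi,\zeta)$ has the law of $(x,\xi,z)$. So (12) gives $K\le e^{112\Lambda}$.

*Step 1: a lower bound for $\Sigma$ that is independent of $z$.* Condition on $(x,\eta)$ throughout. Then $z_l=z_l^0+\langle h_l,\xi\rangle$ for fixed $h_l\in\ell^2$. Resample the component of $\xi$ in $\operatorname{span}(h_l)$ to obtain a standard Gaussian sequence $\xi'$ independent of $z$.

The difference $y-\xi'$ lies in the span $E$ of the $h_l$ and the constant sequence $x$. Let $\Pi$ be the orthogonal projection onto the span of $\{A(w)\lambda:w\in E,\ \lambda\in\mathbb R^m\}$. Its rank is at most $m(m+1)\le2m^2$. The form
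$$\Sigma'(\lambda)=|(I-\Pi)A(\xi')\lambda|^2$$
is independent of $z$, and satisfies $\Sigma'\le\Sigma$ and $\mathbb E\Sigma'\le I/24$. Let $\sigma'$ be its least eigenvalue and $D$ its determinant.

*Step 2: a Laplace transform.* The covariance $\mathsf C$ of $A(\xi')\lambda$ has eigenvalues $(s_j/2\pi k)^2$, where the $s_j$ are the singular values of $J_\lambda$. Put $S(w)=\sinh w/w=\prod_k(1+w^2/\pi^2k^2)$ and $w=\sqrt\Lambda|\lambda|/2$.

The function $\log S(\sqrt{\cdot}\,)$ is concave, while $\sum s_j^2=|\lambda|^2$ and $s_j\le2w$. Hence
$$\det(I+\mathsf C)=\prod_jS(s_j/2)\ge S(w)^{1/\Lambda},\qquad1+\|\mathsf C\|\le S(w).$$
By eigenvalue interlacing, compressing $\mathsf C$ by $I-\Pi$ divides this determinant by at most $S(w)^{2m^2}$. Therefore
$$\mathbb Ee^{-\Sigma'(\lambda)/2}\le S(w)^{m^2-1/(2\Lambda)}\le S(w)^{-1/(4\Lambda)}.$$
Since $\log S$ is concave in $w^2$, convex in $w$, and exceeds $1/7$ at $w=1$, we have $\log S(w)\ge\frac17\min(w^2,w)$. Thus
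$$-\log\mathbb Ee^{-\Sigma'(\lambda)/2}\ge\min\Big(\frac{|\lambda|^2}{112},\frac{|\lambda|}{56\sqrt\Lambda}\Big)\ge2\sqrt m\,|\lambda|-112m.$$

*Step 3: integration.* Since $\int e^{-\sqrt m|\lambda|}d\lambda\le2^m$, Step 2 gives
$$\mathbb E\int e^{\sqrt m|\lambda|-\Sigma'(\lambda)/2}d\lambda\le2^me^{112m}.$$
In particular $\sigma'>0$ almost surely. Bound $|\lambda|$ below by its component along an eigenvector for $\sigma'$. The inner integral is then at least $(2\pi)^{m/2}D^{-1/2}e^{m/2\sigma'}$, so $\mathbb E[D^{-1/2}e^{m/2\sigma'}]\le e^{112m}$.

Hölder's inequality with $\varepsilon=\Lambda/m$ gives
$$\mathbb Ee^{\Lambda/2\sigma'}\le e^{112\Lambda}\big(\mathbb ED^{\varepsilon/(2-2\varepsilon)}\big)^{1-\varepsilon}\le e^{112\Lambda}.$$
The last step uses $\varepsilon/(2-2\varepsilon)\le1/m$ and $\mathbb ED^{1/m}\le\mathbb E\operatorname{tr}\Sigma'/m\le1$. This proves (12).

### 5.3. Arbitrary $\Lambda$

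We combine Lemmas 5 and 7 with the semigroup approach to isoperimetry of Bakry–Ledoux [BL]. Let $\mathcal I$ be the Gaussian isoperimetric profile. It is concave, symmetric about $\frac12$, satisfies $\mathcal I\mathcal I''=-1$, and is comparable to $r\sqrt{\log(1/r)}$ on $(0,\frac12]$.

Taking $b=0$, $a=1-t$ and $c=(1-t)^2/8$ in (8) gives the reverse inequality of [BB]:
$$|\nabla P_1f(o)|^2\le2(1+8\Lambda)\,P_1f(o)\operatorname{Ent}_\mu f.$$
Apply it to $f$ and $1-f$, using approximation. For measurable $0\le f\le1$ we obtain
$$|\nabla P_tf|\le Rt^{-1/2}\,\mathcal I(P_tf),\qquad R=C\sqrt m\ge1.\tag{13}$$

Put $\varepsilon=1/(8R^2)$, $\tau=c_0\varepsilon/m^3$ and $Tf=f*\gamma_\tau$. For small $c_0$, Lemma 5 and dilation give the kernel bounds $(1-\varepsilon)P_{1/2}\le TP_{1/2}\le(1+\varepsilon)P_{1/2}$. By (6), (11) and Lemma 7,
$$|\nabla P_1Tf|\le K_0P_1|\nabla f|,\qquad K_0=2e^{m/2\tau}\le e^{Cm^5}.$$

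Let $f\in C_c^\infty$ with $0\le f\le1$. Put $F=P_{1/2}f$ and $F_\pm=F\pm(F-TF)/\varepsilon$. The kernel bounds, applied to $f$ and $1-f$, show that $0\le F_\pm\le1$. Moreover
$$P_1f=P_1Tf+\tfrac\varepsilon2P_{1/2}(F_+-F_-).$$
By (13), concavity of $\mathcal I$, and dilation,
$$|\nabla P_tf|\le K_0P_t|\nabla f|+2\varepsilon Rt^{-1/2}\mathcal I(P_tf).$$
Let $j(s)=P_{1-s}[\mathcal I(P_sf)](o)$. Combining the last bound with (13),
$$j'(s)=\frac12P_{1-s}\frac{|\nabla P_sf|^2}{\mathcal I(P_sf)}(o)\le\frac{RK_0}{2\sqrt s}\int|\nabla f|\,d\mu+\frac{j(s)}{8s}.$$
Consequently, for $0<s<1$,
$$j(1)\le s^{-1/8}j(s)+2RK_0\int|\nabla f|\,d\mu.\tag{14}$$

By approximation, (14) holds for $f=1_A$ when $A$ is bounded with smooth boundary. The integral then becomes the horizontal $\mu$-perimeter $\operatorname{Per}(A)$.

For such $f$ we have $j(s)=O(s^{1/4})$. Indeed, the Euclidean $s^{1/4}$-neighbourhood of $\partial A$ has volume $O(s^{1/4})$. Outside it, the sub-Riemannian distance to $\partial A$ is at least a multiple of $s^{1/4}$. There $|P_s1_A-1_A|=O(s)$, by Markov's inequality for the fourth moment of the distance.

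Letting $s\to0$ in (14) and using (13) gives $|\nabla P_11_A(o)|\le2R^2K_0\operatorname{Per}(A)$. Sard's theorem and the coarea formula yield $K\le2R^2K_0$. This completes the proof of Theorem 1(c).

## 6. Proofs of Theorem 1(b) and Corollary 3

If $\Lambda\le(112m)^{-2}$, both bounds in Theorem 1(b) follow from $\omega\le4K^2\le4e^{224\Lambda}$. Otherwise they follow from (9) and (10).

(i) On an H-type group $J_l^TJ_l=I/(2n)$, so $\Lambda=m/(2n)$. The Hurwitz–Radon theorem gives $2n\ge2^{(m-1)/2}$. Hence either $\Lambda\le(112m)^{-2}$ or $m$ is bounded by an absolute constant. Theorem 1 gives the claim in both cases.

(ii) Here the $J_l$ span all skew matrices, and $\Lambda=(d-1)/2$.

(iii) Here the $J_l$ are linearly independent skew Hilbert–Schmidt operators on $\ell^2$, and $B$ is a cylindrical Brownian motion. The test functions are $f(x_1,\dots,x_k,z)$ with $f\in C_b^\infty$, and $\nabla f$ is given by (2). Compress the $J_l$ to the first $N$ coordinates. For large $N$ this defines a step-two group with $\omega\le Cm^3$. As $N\to\infty$, the areas and the vectors $J_lB_1$ converge in $L^2$. So both sides of the inequality converge. ∎

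## 7. Carnot groups of arbitrary step

Constants may now depend on $G$. A *solution* means a nonnegative smooth solution of $\partial_tu=\frac12\Delta u$ on an open time interval times $G$. Let $\mathsf d$ be the sub-Riemannian distance.

We use three standard facts from [VSC]: the Sobolev inequality, the Gaussian bounds (two-sided for $p_t$, upper for its derivatives), and Harnack's inequality with derivatives. After dilation, the last reads as follows. If $X^I$ is a product of $|I|\ge0$ horizontal fields and $u$ is a solution near $[t-2h,t]$, then
$$|X^Iu(t-h,g')|\le C_{I,r}\,h^{-|I|/2}u(t,g)\qquad\text{whenever }\mathsf d(g,g')\le r\sqrt h.\tag{H}$$

Part (i) of the next lemma also follows from [BY]. Part (ii) rests on a Liouville property going back to Margulis [M]. We prove both at once.

**Lemma 8.**

(i) Solutions on $(0,\infty)$ satisfy $\partial_tu\ge-C_0u/t$.

(ii) Solutions on $(-\infty,0)$ satisfy $|\nabla u|^2\le u\Delta u$.

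*Proof.* Let $z$ belong to the top layer of $G$, possibly $z=o$. Put $Su(t,g)=u(t-1,gz)$. Since $z$ is central, $S$ preserves solutions. Since the step is at least two, $\mathsf d(o,z^j)\le\sqrt j\,\mathsf d(o,z)$. By (H) there is $A\ge2$ such that $S^ju\le Au$ at time $t$, for every $j$ and every solution $u$ near $[t-2j,t]$.

Call $(\varepsilon,T)$ *good* if $Su\le(1+\varepsilon)u$ at time $t$ for all solutions near $[t-T,t]$. The pair $(A,2)$ is good.

Suppose $(\varepsilon,T)$ is good, with $\varepsilon\le A$. Put $q=1+\varepsilon$ and choose $j\le C/\varepsilon$ with $q^j\ge2A$. If $u$ is a solution near $[t-T-2j,t]$, then $w=qu-Su$ is a solution near $[t-2j,t]$. At time $t$,
$$u=q^{-j}S^ju+\sum_{i<j}q^{-i-1}S^iw\le\frac u2+\frac A\varepsilon w.$$
So $w\ge\varepsilon u/(2A)$, which means that $(\varepsilon(1-\frac1{2A}),\,T+2j)$ is good. Iterating and summing a geometric series shows that $(\varepsilon,C/\varepsilon)$ is good for every $\varepsilon\le1$.

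Take $z=o$ and dilate. For small $h$ this gives $u(t-h,g)\le(1+C_0h/t)u(t,g)$, which proves (i).

For a solution on $(-\infty,0)$ we may let $\varepsilon\to0$. After dilation, $u(t-h,gz)\le u(t,g)$ for all $h>0$ and all $z$ in the top layer. Letting $h\to0$ and replacing $z$ by $z^{-1}$ shows that $u$ is invariant under that layer. By induction on the step, $u$ descends to $\mathbb R^d$. There the Li–Yau inequality [LY] gives $|\nabla u|^2\le u\Delta u+d\,u^2/T$ for every $T>0$. This proves (ii). ∎

### Proof of Theorem 4(a)

Suppose the claim fails. After translation and normalization there are solutions $u_k$ on $(-T_k,\infty)$ such that, at $(0,o)$,
$$u_k=1,\qquad|\nabla u_k|^2>\delta\Delta u_k+k/T_k\ge(k-2\delta C_0)/T_k.$$
Dilate so that $|\nabla u_k(0,o)|=1$. Then $T_k\to\infty$ and $\Delta u_k(0,o)\le1/\delta$. By (H), a subsequence converges locally smoothly on $t<0$ to a solution $u$.

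By Lemma 8(i), $w_k=\Delta u_k+4C_0u_k/T_k$ is a solution on $t>-T_k/2$. Applying Lemma 8(i) to $u_k$ and to $w_k$ and passing to the limit gives $u(-h,o)\le1$ and $\Delta u(-h,o)\le1/\delta$ for all $h>0$. By Lemma 8(ii),
$$|\nabla u(-h,o)|^2\le1/\delta.$$

On the other hand, (H) for $u_k$ and $w_k$ gives $|\partial_t\nabla u_k(-s,o)|\le Cs^{-1/2}$ for $0<s\le1$. Hence $|\nabla u(-h,o)|\ge1-2C\sqrt h$. For small $h$ this is a contradiction. ∎

Put $V=\Delta p/p$. It is bounded below by Lemma 8(i).

**Lemma 9.** For every $\delta'>1$ there is $C$ with $-\log p\le\frac{\delta'}2V+C$.

*Proof.* Fix $g$. Put $q_t(y)=p_{1-t}(g^{-1}y)$, and let $\nu_t$ be the probability measure with density $p_tq_t/p(g)$. Define
$$A(t)=\int\log p_t\,d\nu_t,\qquad H(t)=\int\log\frac{q_t}{p(g)}\,d\nu_t.$$
Then $A(1^-)=\log p(g)$ and $H(0^+)=0$. Also $H(t)$ is the relative entropy of $\nu_t$ with respect to $p_t$.

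Integration by parts, justified by the Gaussian bounds and Theorem 4(a), gives
$$-A'=\tfrac12\int|\nabla\log p_t|^2d\nu_t,\qquad H'=\tfrac12\int|\nabla\log q_t|^2d\nu_t.$$
By the semigroup property, both $\Delta p_t/p_t$ and $\Delta q_t/q_t$ have $\nu_t$-mean $V(g)$. So for $0<r\le\frac12$, Theorem 4(a) yields
$$-\log p(g)\le-A(r)+\tfrac{1-r}2\delta V(g)+C_{\delta,r},\qquad H(r)\le\tfrac r2\delta V(g)+C_\delta.$$
The variational formula for entropy gives $-A(r)\le2H(r)+2\log\int p_r^{1/2}$. Altogether,
$$-\log p(g)\le\tfrac{1+r}2\delta V(g)+C'_{\delta,r}.$$
Choose $r$ and $\delta$ with $(1+r)\delta=\delta'$. ∎

### Proof of Theorem 4(b)

As in [ACG], put $h=f\sqrt p$, with $\int h^2\,dg=1$. Integration by parts gives
$$\frac\vartheta2\int|\nabla f|^2d\mu-\operatorname{Ent}_\mu(f^2)=\int\Big(\frac\vartheta2|\nabla h|^2-h^2\log h^2\Big)dg+\int h^2W_\vartheta\,dg,\tag{15}$$
where $W_\vartheta=\frac\vartheta8(2V-|\nabla\log p|^2)+\log p$. The first integral on the right is bounded below, by the Sobolev and Jensen inequalities. Theorem 4(a) and Lemma 9 give
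$$W_\vartheta\ge\Big(\frac\vartheta8(2-\delta)-\frac\delta2\Big)V-C.$$
If $\vartheta>4$, the coefficient is positive for $\delta$ close to 1. So $W_\vartheta$ is bounded below and (1) holds.

It remains to exclude $\vartheta=4$. Inequality (1) passes to quotients. Dividing by the layers above the second and by a hyperplane of the second, we may assume that $G$ has step two and $m=1$.

In the coordinates of (5), let $k(x,\cdot)$ be the density of $z$ given $x$. For $a\ge1$ put $k_a(\xi,\zeta)=a\,k(a\xi,a\zeta)$. We have
$$c_0\min(\lambda^2,|\lambda|)\le a^2\rho(\lambda/a)\le\lambda^2/12,\qquad a^2\rho(\lambda/a)\to\lambda^2/12\quad(a\to\infty).$$
By Fourier inversion and dominated convergence, $k_a$ converges locally smoothly on $\{\xi_1\ne0\}$. The limit is the positive Gaussian density in $\zeta$ of variance $|J\xi|^2/12$.

Let $v$ be a unit vector in the first plane. At the point $(av,0)(x',z')$,
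$$\log p=-\tfrac12|av+x'|^2-\log a+\psi_a(x',z')+\text{const},$$
where
$$\psi_a(x',z')=\log k_a\big(v+x'/a,\ \tfrac12[v,x']+z'/a\big).$$
For $(x',z')$ in a fixed compact set and large $a$, the function $\psi_a$ is bounded in $C^2$. Moreover $\langle v,\nabla\psi_a\rangle=O(1/a)$, because $[v,v]=0$. Therefore
$$W_4=\Delta\log p+\tfrac12|\nabla\log p|^2+\log p=-\log a+O(1)$$
on the translate of that compact set by $(av,0)$.

In (15), take $h$ to be the left translate by $(av,0)$ of a fixed normalized bump function. The first integral on the right does not depend on $a$, and the second tends to $-\infty$. So (1) fails at $\vartheta=4$ for every $\eta$. ∎
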